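\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator*{\CT}{CT}

\begin{document}

\title[A short proof of Zhou's recursion]{A short proof of Zhou's recursion for a generalized $q$-Dyson constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2020, Zhou found a recursion, valid for every non-zero weak composition, for the generalized $q$-Dyson constant term arising from Kadell's orthogonality conjecture. The recursion contains an alternating sum over subsets, and its proof rests on an identity for a double sum of the same kind. We give a short, self-contained proof that avoids this identity. The alternating sum is the expansion of a single series of products, and the required property of that series follows by telescoping a difference of two products.
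\end{abstract}

\maketitle

\section{Introduction}\label{sec-intr}

Let $a=(a_1,\dots,a_n)$ be a sequence of non-negative integers with sum $|a|$, and write $(z)_k:=(1-z)(1-zq)\cdots(1-zq^{k-1})$. A conjecture made by Andrews \cite{andrews} in 1975 asserts that the constant term of
\[
\Delta:=\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}
\]
is $(q)_{|a|}/\big((q)_{a_1}\cdots(q)_{a_n}\big)$. Zeilberger and Bressoud \cite{ZB} established this $q$-Dyson identity in 1985. Shorter proofs are due to Gessel and Xin \cite{GX}, K\'arolyi and Nagy \cite{KN}, and Cai \cite{cai}.

In 2000, Kadell \cite{kadell} brought symmetric functions into the problem. For a finite alphabet $Y$, the complete symmetric functions are given by
\begin{equation}\label{e-gf}
\sum_{m\geq 0}h_m(Y)z^m=\prod_{y\in Y}\frac{1}{1-zy},
\end{equation}
and $h_\lambda:=h_{\lambda_1}h_{\lambda_2}\cdots$ for a partition $\lambda$. Take the alphabet
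\[
x^{(a)}:=\{q^jx_i: 1\leq i\leq n,\ 0\leq j<a_i\},
\]
and, for a weak composition $v=(v_1,\dots,v_n)$, put
\[
D_{v,\lambda}(a):=\CT_x\, x_1^{-v_1}\cdots x_n^{-v_n}\,h_\lambda\big(x^{(a)}\big)\,\Delta,
\]
where $\CT_x$ extracts the constant term in $x_1,\dots,x_n$. When $n=0$ and $\lambda$ is empty, this equals $1$.

Kadell's orthogonality conjecture concerns partitions $\lambda$ with one part. It was proved by K\'arolyi, Lascoux and Warnaar \cite{KLW}, and again by Cai \cite{cai}. The paper \cite{KLW} also evaluates $D_{v,v^+}(a)$, where $v^+$ is the decreasing rearrangement of $v$, when the entries of $v$ are distinct. Zhou found a recursion for $D_{v,v^+}(a)$, first when the largest entry of $v$ occurs only once \cite{Zhou1}, and then in general \cite[Theorem 1.1]{Zhou2}.

The purpose of this paper is to simplify the proof of the general recursion. To state it, write $s^{(I)}$ for the sequence $s$ with the entries in positions $I$ deleted, and set $a_I:=\sum_{i\in I}a_i$. The $q$-multinomial coefficients are recalled in Section~\ref{sec-notation}.

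\begin{theorem}[Zhou]\label{thm}
Let $a$ and $v$ be weak compositions with $n$ entries. Suppose that $r:=\max_i v_i$ is positive, and let $I:=\{i: v_i=r\}$. Then
\begin{equation}\label{e-main}
D_{v,v^+}(a)=D_{v^{(I)},(v^{(I)})^+}\big(a^{(I)}\big)
\frac{\qbinom{|a|+r-1}{a,r-1}}{\qbinom{|a|-a_I+r-1}{a^{(I)},r-1}}
\sum_{\emptyset\neq J\subseteq I}(-1)^{|I\setminus J|}q^{L_{I,J}(a)}
\frac{1-q^{a_J}}{1-q^{|a|-a_J+r}},
\end{equation}
where
\[
L_{I,J}(a):=\sum_{\substack{1\leq i\leq j\leq n\\ i\in I,\ j\notin J}}a_j.
\]
\end{theorem}

Zhou's proof has two stages. In the first, Cai's splitting formula \cite[Proposition 4.2]{cai} yields a formula that deletes one largest entry of $v$. In the second, the right-hand side of \eqref{e-main} is shown to obey this formula. That takes a double-sum identity \cite[Proposition 5.4]{Zhou2}, which is proved by means of relations among the exponents $L_{I,J}(a)$, a further partial fraction decomposition, a sign-reversing pairing of subsets and a telescoping sum. The recent two-part generalization by Huang, Jiang and Zhou \cite{HJZ} follows the same route and quotes the same identity. We know of no other proof.

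Our method dispenses with the double sum. Let $c_j$ be the number of $i\in I$ with $i\leq j$, and consider the series
\begin{equation}\label{e-S}
S_v(a):=\sum_{k\geq 0}q^{rk}\prod_{j\in I}\big(1-q^{(k+c_j)a_j}\big)\prod_{j\notin I}q^{(k+c_j)a_j}.
\end{equation}
For instance, $v=(2,0,2)$ has $(c_1,c_2,c_3)=(1,1,2)$ and
\[
S_v(a)=\sum_{k\geq 0}q^{2k}\big(1-q^{(k+1)a_1}\big)\,q^{(k+1)a_2}\,\big(1-q^{(k+2)a_3}\big).
\]
Multiplying out the products shows that the sum over $J$ in \eqref{e-main} equals $(1-q^{|a|+r})S_v(a)$. If the products are left intact, deleting a position $i\in I$ just removes the $i$th factor and replaces $k$ by $k-1$ in the later ones. This is the pattern of the elementary identity
\begin{equation}\label{e-tel}
A_1\cdots A_n-B_1\cdots B_n=\sum_{i=1}^nA_1\cdots A_{i-1}(A_i-B_i)B_{i+1}\cdots B_n,
\end{equation}
and one application of \eqref{e-tel} does the work of the whole of \cite[Section 5]{Zhou2}.

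The use of \eqref{e-S} is the new ingredient. The series is modelled on $\int_0^1t^{b-1}\prod_{j\in I}(1-t^{a_j})\,dt$, the integral in the standard computation of the probability that a given one of several independent exponential variables is the largest. For the first stage we keep the partial fraction idea of Cai, as applied by Zhou, and give the argument in full. We shorten it by expanding only one factor $h_r$ and comparing zeros, so that neither auxiliary variables nor transformations of $q$-shifted factorials are needed. Zero entries of $a$ require no separate treatment.

Section~\ref{sec-notation} fixes notation and recalls two classical formulas. Section~\ref{sec-del} derives the deletion formula for $D_{v,v^+}(a)$, and Section~\ref{sec-series} treats the series $S_v(a)$. The two are compared in Section~\ref{sec-proof}.

\section{Basic notation and two classical formulas}\label{sec-notation}

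In this section we collect the conventions and standard facts that the proof uses.

We regard $q$ as an indeterminate and infinite sums as formal power series in $q$. A composition always means a weak composition, that is, a finite sequence of non-negative integers. We abbreviate $s^{(\{i\})}$ to $s^{(i)}$. For a composition $s=(s_1,\dots,s_k)$ with sum $|s|$, the $q$-multinomial coefficient is $\qbinom{|s|}{s}:=(q)_{|s|}/\big((q)_{s_1}\cdots(q)_{s_k}\big)$. The quotient in \eqref{e-main} is therefore
\begin{equation}\label{e-ratio}
\frac{\qbinom{|a|+r-1}{a,r-1}}{\qbinom{|a|-a_I+r-1}{a^{(I)},r-1}}
=\frac{(q)_{|a|+r-1}}{(q)_{|a|-a_I+r-1}\prod_{j\in I}(q)_{a_j}}.
\end{equation}

Let $m\geq 1$. For a finite set $Y$ of non-zero elements of a field, Sylvester's identity (see \cite{Bhatnagar}) reads
\begin{equation}\label{e-syl}
h_m(Y)=\sum_{y\in Y}\frac{y^m}{\prod_{y'\in Y\setminus\{y\}}(1-y'/y)}.
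\end{equation}
It is obtained by taking the coefficient of $z^m$ in the partial fraction expansion of \eqref{e-gf}. For an integer $b\geq 0$, the $q$-binomial theorem \cite[Theorem 3.3]{andrews-book} gives
\begin{equation}\label{e-qbin}
h_m(1,q,\dots,q^{b-1})=\frac{(q^b)_m}{(q)_m}=\frac{(1-q^b)(q)_{b+m-1}}{(q)_b(q)_m}.
\end{equation}
For the empty alphabet, both formulas read $0=0$.

\section{A deletion formula for $D_{v,v^+}(a)$}\label{sec-del}

In this section we reprove Zhou's inductive formula \cite[Lemma 4.2]{Zhou2} by using \eqref{e-syl} once in each direction.

\begin{lem}\label{lem-D}
Under the hypotheses of Theorem~\ref{thm},
\begin{equation}\label{e-D}
D_{v,v^+}(a)=\sum_{i\in I}q^{a_{i+1}+\cdots+a_n}
\frac{(1-q^{a_i})(q)_{|a|+r-1}}{(q)_{a_i}(q)_{|a|-a_i+r}}\,
D_{v^{(i)},(v^{(i)})^+}\big(a^{(i)}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta_i$ be the product of the factors of $\Delta$ that do not involve $x_i$. Put $Q_i:=\{q^j:0\leq j<a_i\}$, and let $\chi(\cdot)$ be $1$ for a true statement and $0$ for a false one. Formula \eqref{e-syl} with $Y=x^{(a)}$ gives
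\begin{equation}\label{e-split}
h_r\big(x^{(a)}\big)\Delta=\sum_{i=1}^n x_i^rP_i\Delta_i,
\end{equation}
where
\[
P_i:=\sum_{t\in Q_i}\frac{t^r}{\prod_{t'\in Q_i\setminus\{t\}}(1-t'/t)}
\prod_{l\neq i}
\frac{(q^{\chi(l<i)}x_i/x_l)_{a_i}\,(q^{\chi(l>i)}x_l/x_i)_{a_l}}{(t^{-1}x_l/x_i)_{a_l}}.
\]
Fix $t=q^j\in Q_i$, and view the quotient indexed by $l$ as a function of $z=x_i/x_l$. Its numerator vanishes at $z=q^m$ whenever $-a_i<m<a_l$. The zeros of its denominator are simple and lie at $z=q^m$ for $-j\leq m<a_l-j$. As $0\leq j<a_i$, they all cancel, so the quotient is a Laurent polynomial in $z$. It has the finite limit $(q^{\chi(l>i)}t)^{a_l}$ as $z\to0$, and is thus a polynomial in $z$ with this constant term.

Hence $P_i$ is a polynomial in the ratios $x_i/x_l$, and \eqref{e-syl} with $Y=Q_i$ gives
\[
P_i\big|_{x_i=0}
=q^{a_{i+1}+\cdots+a_n}\sum_{t\in Q_i}\frac{t^{|a|-a_i+r}}{\prod_{t'\in Q_i\setminus\{t\}}(1-t'/t)}
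=q^{a_{i+1}+\cdots+a_n}h_{|a|-a_i+r}(Q_i).
\]
By \eqref{e-qbin}, this is the coefficient appearing in the $i$th term of \eqref{e-D}.

Now let $\mu$ be $v^+$ without its first entry $r$, and multiply \eqref{e-split} by $x_1^{-v_1}\cdots x_n^{-v_n}h_\mu(x^{(a)})$. The constant term on the left is $D_{v,v^+}(a)$. The $i$th term on the right is $x_i^{r-v_i}$ times a polynomial in $x_i$, so it contributes nothing unless $i\in I$. For $i\in I$, its constant term in $x_i$ is found by setting $x_i=0$, which removes the letters $q^jx_i$ from $x^{(a)}$. Since $\mu=(v^{(i)})^+$, the contribution is $P_i|_{x_i=0}\cdot D_{v^{(i)},(v^{(i)})^+}(a^{(i)})$.
\end{proof}

\section{Two formulas for $S_v(a)$}\label{sec-series}

In this section we compute $(1-q^{|a|+r})S_v(a)$ in two ways.

From here on, the integer $r\geq 1$ is held fixed and $v$ may be any composition with entries at most $r$. We keep the definitions $I=\{i:v_i=r\}$, $c_j=|\{i\in I:i\leq j\}|$ and \eqref{e-S}, but allow $I$ to be empty. The series \eqref{e-S} converges because its $k$th term is divisible by $q^{rk}$. When $I$ is empty it is geometric:
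\begin{equation}\label{e-empty}
S_v(a)=\frac{1}{1-q^{|a|+r}}\qquad\text{if $I=\emptyset$}.
\end{equation}

\begin{lem}\label{lem-S}
If $I\neq\emptyset$, then
\begin{subequations}
\begin{align}
(1-q^{|a|+r})S_v(a)
&=\sum_{i\in I}q^{a_{i+1}+\cdots+a_n}(1-q^{a_i})\,S_{v^{(i)}}\big(a^{(i)}\big)\label{e-S1}\\
&=\sum_{\emptyset\neq J\subseteq I}(-1)^{|I\setminus J|}q^{L_{I,J}(a)}
\frac{1-q^{a_J}}{1-q^{|a|-a_J+r}}.\label{e-S2}
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
For $k\in\mathbb{Z}$, let $f_j(k)$ be $1-q^{(k+c_j)a_j}$ if $j\in I$, and $q^{(k+c_j)a_j}$ if $j\notin I$. Put $T_k:=q^{rk}f_1(k)\cdots f_n(k)$, so that $S_v(a)=\sum_{k\geq0}T_k$. The least element $j$ of $I$ has $c_j=1$. Therefore $T_{-1}=0$, and
\begin{equation}\label{e-diff}
(1-q^{|a|+r})S_v(a)=\sum_{k\geq 0}\big(T_k-q^{|a|+r}T_{k-1}\big).
\end{equation}

Apply \eqref{e-tel} with $A_j=f_j(k)$ and $B_j=q^{a_j}f_j(k-1)$. The difference $A_i-B_i$ is $1-q^{a_i}$ for $i\in I$ and $0$ otherwise, so
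\[
T_k-q^{|a|+r}T_{k-1}
=\sum_{i\in I}q^{a_{i+1}+\cdots+a_n}(1-q^{a_i})
\bigg[q^{rk}\prod_{j<i}f_j(k)\prod_{j>i}f_j(k-1)\bigg].
\]
Deleting a position $i\in I$ preserves $c_j$ for $j<i$ and lowers it by one for $j>i$. The bracket is thus the $k$th term of $S_{v^{(i)}}(a^{(i)})$, and \eqref{e-diff} becomes \eqref{e-S1}.

Next multiply out $T_k$, letting $J$ be the set of $j\in I$ for which the term $1$ of $f_j(k)$ is chosen. Since $\sum_{j\notin J}c_ja_j=L_{I,J}(a)$ by definition, we have
\[
T_k=\sum_{J\subseteq I}(-1)^{|I\setminus J|}q^{L_{I,J}(a)}q^{k(|a|-a_J+r)}
\qquad\text{for all $k\in\mathbb{Z}$}.
\]
Passing from $T_k$ to $T_k-q^{|a|+r}T_{k-1}$ multiplies the term indexed by $J$ by $1-q^{a_J}$, which is zero for $J=\emptyset$. Summing the geometric series in \eqref{e-diff} gives \eqref{e-S2}.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec-proof}

In this section we deduce the theorem by comparing \eqref{e-D} with \eqref{e-S1}.

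\begin{proof}[Proof of Theorem~\ref{thm}]
With the conventions of Section~\ref{sec-series}, we show by induction on $|I|$ that
\begin{equation}\label{e-claim}
D_{v,v^+}(a)=C\,(q)_{|a|+r}\,S_v(a),
\qquad\text{where}\quad
C:=\frac{D_{v^{(I)},(v^{(I)})^+}\big(a^{(I)}\big)}{(q)_{|a|-a_I+r-1}\prod_{j\in I}(q)_{a_j}}.
\end{equation}
The case $I=\emptyset$ is immediate from \eqref{e-empty}.

Suppose $I\neq\emptyset$ and let $i\in I$. The composition $v^{(i)}$ has $|I|-1$ entries equal to $r$, and deleting their positions from $v^{(i)}$ and $a^{(i)}$ leaves $v^{(I)}$ and $a^{(I)}$. The induction hypothesis therefore reads
\[
D_{v^{(i)},(v^{(i)})^+}\big(a^{(i)}\big)=C\,(q)_{a_i}(q)_{|a|-a_i+r}\,S_{v^{(i)}}\big(a^{(i)}\big).
\]
Inserting this into \eqref{e-D} and using \eqref{e-S1}, we get
\[
D_{v,v^+}(a)
=C\,(q)_{|a|+r-1}\sum_{i\in I}q^{a_{i+1}+\cdots+a_n}(1-q^{a_i})\,S_{v^{(i)}}\big(a^{(i)}\big)
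=C\,(q)_{|a|+r}\,S_v(a).
\]
This proves \eqref{e-claim}. For $I\neq\emptyset$, formulas \eqref{e-ratio} and \eqref{e-S2} turn \eqref{e-claim} into \eqref{e-main}.
\end{proof}

\end{document}
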